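\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Sh}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\title{Entropy, congestion and load distributions on random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much traffic a sparse random network can carry, and how this traffic is spread over its edges. The network is the configuration model with minimal degree at least three and degree exponent $\tau>2$. With high probability, and simultaneously for all edge capacities of comparable size, the maximal multicommodity flow between all pairs of vertices is asymptotically equal to an explicit entropy. The capacities need not be independent, and may be chosen by an adversary who sees the graph. For convex congestion costs, the same entropy identifies the optimal flow and the Wardrop equilibrium, which is first passage percolation with weights created by the traffic itself. For first passage percolation with i.i.d.\ weights and $\tau>3$, we find the limiting load distribution. In this range, that answers a question of Bhamidi, van der Hofstad and Hooghiemstra, in the form predicted by Aldous and Bhamidi. The main step is to show that a non-backtracking Markov chain on the graph, even an adversarial one, spreads as fast as its entropy allows.
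\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 90B15.

\section{Introduction}

First passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, puts weights on the edges of a graph and sends flow between two vertices along the path of least weight. On sparse random graphs, a single such path is well understood. Bhamidi, van der Hofstad and Hooghiemstra found its weight and its number of edges in the configuration model (CM), first for exponential weights \cite{BHH1,BHH2}, and then for general weights and finite variance degrees \cite{BHH3}.

A network, however, has to serve all pairs of vertices at once. The paths then compete for the edges, and three questions arise. How much traffic can the network carry? Where does the traffic go when edges become slower with use? What load does minimal weight routing put on a typical edge or vertex? The last question is posed for the CM in \cite[Section 8]{BHH1}, as a way of measuring congestion, and all three belong to the program of Aldous on flows through random networks \cite{A1,A2,AB,AMS}. They are harder than the two-point problem because each edge is used by paths that come from all over the graph.

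In this paper we answer the first two questions for every degree exponent $\tau>2$, and the third for $\tau>3$, assuming that the degrees are at least three. One principle is behind the three answers. To a proposed assignment of loads to the edges we attach an entropy, which is a sum of one explicit concave term per vertex. We prove that bounded loads suffice to route the traffic precisely when their entropy is at least the volume of the traffic, up to a vanishing error. Thus a linear program with $n^2$ commodities reduces to a single inequality. The principle holds for all assignments simultaneously, which is what allows us to treat dependent capacities, and weights that react to the traffic.

Section \ref{sec-not} contains the definitions, Section \ref{sec-res} the results, and Section \ref{sec-disc} a comparison with earlier work. The proofs are in Sections \ref{sec-cap}--\ref{sec-load}. Section \ref{sec-conc} lists the cases that we do not cover.

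\section{Notation and definitions}\label{sec-not}

A sequence of events holds {\bf whp} when its probability tends to one. We write $C$ for finite constants that do not depend on $n$ and may change from line to line. Logarithms are natural, and $\Sh$ denotes Shannon entropy.

\paragraph{Graphs:} We work with multigraphs on $[n]=\{1,\ldots,n\}$, with degrees $d_v$ and total degree $\ell$. An edge consists of two half-edges $a$ and $\bar a$. We write $d_a$ for the degree of the vertex of $a$, and $a\sim b$ when $a$ and $b$ are distinct half-edges at the same vertex. Sums over $a\sim b$ run over ordered pairs. A function $f$ on the edges is viewed as a function on the half-edges with $f(a)=f(\bar a)$, and $f_v$ is the vector of its $d_v$ values at $v$. For a function $g$ on the half-edges, $\av{g}=n^{-1}\sum_a g(a)$.

\paragraph{Configuration model:} The degrees are i.i.d.\ copies of a random variable $D$, with $d_n$ raised by one if their sum is odd, and the half-edges are matched uniformly at random. We always assume that
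\begin{equation}\label{deg}
\prob(D\ge3)=1,\qquad \expec[D^{1+\theta}]<\infty\quad\text{for some }\theta>0 .
\end{equation}
This covers constant degrees, and power laws with any exponent $\tau>2$.

\paragraph{Demands, routings and loads:} A \emph{demand} is a nonnegative matrix $Q=(Q(s,t))_{s,t\in[n]}$, and its \emph{rate} is $|Q|=n^{-1}\sum_{s,t}Q(s,t)$. The \emph{uniform demand} is $Q\equiv1/n$, which has rate one. A \emph{routing} of $Q$ divides the mass $Q(s,t)$ among the self-avoiding paths from $s$ to $t$, for all $s$ and $t$. Its \emph{load} is
\begin{equation}\label{load}
f(e)=\frac{\text{total mass of the paths that use }e}{2\log n}.
\end{equation}
The factor $2$ averages over the two directions. In constructions we may use arbitrary walks, since erasing loops only lowers the load.

\subsection{The entropy of a profile}

\emph{Turn weights} for a vector $u\in[0,\infty)^d$ are numbers $x(a,b)=x(b,a)\ge0$, for $a\ne b$, such that $\sum_{b\neq a} x(a,b)=u(a)$. They exist if and only if $2\max_a u(a)\le\sum_a u(a)$: for sufficiency, lay arcs of lengths $u(a)$ around a circle and match antipodal points. We then call $u$ \emph{balanced}, and put
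\[
\ent(u)=\max_x\ \sum_{a\ne b}x(a,b)\log\frac{u(a)}{x(a,b)},
\]
the maximum being over all turn weights. By the log-sum inequality, $\ent$ is superadditive. It is also homogeneous of degree one, hence concave. It is upper semicontinuous, and $0\le\ent(u)\le\log(d-1)\sum_a u(a)$. If $u$ is balanced, then so is $u\wedge M$. When $d\ge3$, every vector with all entries in an interval $[\eta,2\eta]$ is balanced.

A \emph{profile} is a function $f\ge0$ on the edges such that every $f_v$ is balanced. Its entropy, and the entropy of a capacity function $c$ on the edges, are
\begin{equation}\label{H}
\HH(f)=\frac1n\sum_{v}\ent(f_v),\qquad \HH^*(c)=\max\{\HH(f):f\text{ a profile},\ f\le c\}.
\end{equation}

We shall often use the following identity. Let $x$ be turn weights for a profile $f$ at all vertices, let $\xi>0$ be any function on the half-edges, and put $\Sigma(a)=\sum_{b\sim a}\xi(b)$. Then
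\begin{equation}\label{gibbs}
\frac1n\sum_{a\sim b}x(a,b)\log\frac{f(a)}{x(a,b)}=\Big\langle f\log\frac{\Sigma}{\xi}\Big\rangle-\DD,
\qquad
\DD=\frac1n\sum_{a\sim b}x(a,b)\log\frac{x(a,b)\Sigma(a)}{f(a)\xi(b)} .
\end{equation}
Here $\DD\ge0$, since it is a weighted sum of relative entropies. As $f(a)=f(\bar a)$, we may replace $\Sigma(a)$ by $\Sigma(\bar a)$ inside the brackets.

\subsection{The limiting tree}

Let $\prob(D^\star=k)=k\prob(D=k)/\expec[D]$. Let $\TT$ be the branching process tree whose root $o$ has $D$ children, and whose other vertices have $D^\star-1$ children. When the edges of the CM carry i.i.d.\ marks, so do those of $\TT$. The marked CM then converges locally in probability to $\TT$, meaning that the empirical law of the marked balls of any fixed radius converges; see \cite[Chapter 4]{vdH}.

A \emph{tree profile} assigns to each edge of $\TT$ a number that is a measurable function of the marked tree seen from that unoriented edge, in such a way that a.s.\ all vertices are balanced. Its entropy is $\HH_\infty(f)=\expec[\ent(f_o)]$.

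\section{Results}\label{sec-res}

\subsection{The capacity of the network}

\begin{Theorem}[Capacity equals entropy]\label{thm-cap}
Consider the CM under \eqref{deg}, and fix $B\ge1$ and $\eps>0$.\\
(a) The following holds {\bf whp}, simultaneously for all capacities $c$ with values in $[1/B,B]$ and all demands with $Q(s,t)\le Bd_sd_t/n$. If $|Q|\le\HH^*(c)-\eps$, then $Q$ has a routing with load at most $c$ on every edge. If $|Q|\ge\HH^*(c)+\eps$, then it has none.\\
(b) If the capacities are i.i.d.\ with values in $[1/B,B]$, then
\[
\HH^*(c)\convp\sup\{\HH_\infty(f):f\text{ a tree profile},\ f\le c\}.
\]
\end{Theorem}

Suppose that edge $e$ can carry $c(e)$ units in total. By rescaling, the largest amount that all unordered pairs of vertices can exchange simultaneously is then
\[
\frac{\HH^*(c)+o_{\prob}(1)}{n\log n},\qquad\text{uniformly in }c.
\]
We give two examples. For unit capacities, \eqref{gibbs} with $\xi\equiv1$ shows that $f\equiv1$ is optimal, so that
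\begin{equation}\label{unit}
\HH^*(1)\convp\expec[D\log(D-1)].
\end{equation}
There is no transition at $\tau=3$. The very short paths that exist for $\tau\in(2,3)$ do not improve the order of the capacity.

Next, take $D=3$ and i.i.d.\ capacities $c_i$ in $[3,4]$. The turn weights for $c$ are forced, with $x(2,3)=(c_2+c_3-c_1)/2\ge1$, and can be written as $\xi(a)\xi(b)$. Then $\Sigma(1)/\xi(1)=c_1x(2,3)/(x(1,2)x(1,3))\ge4x(2,3)/c_1\ge1$. By \eqref{gibbs}, $f=c$ is optimal, and
\[
\HH^*(c)\convp3\expec[c_1\log c_1]-6\expec[Z\log Z],\qquad Z=(c_1+c_2-c_3)/2 .
\]

Here is the intuition for Theorem \ref{thm-cap}. A route has to single out one of $n$ destinations, so it must contain $\log n$ units of information. It gains information only by choosing exits at vertices, and $\HH$ is the most that these choices can yield. For the converse, we let the traffic make its choices at random, according to the optimal turn weights. The danger is that many different routes end at the same vertex. But until it has covered almost all of the graph, the traffic from one source lives on a subgraph that is nearly a forest, and in a forest a route can be read off from its endpoint.

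\subsection{Optimal flows and equilibria under congestion}

Let $\Psi$ be a family of increasing, strictly convex, differentiable functions on $[0,\infty)$ that is compact under locally uniform convergence. Assume that $u^p/B-B\le\psi(u)\le B(1+u^p)$ for all $\psi\in\Psi$, for some $p>1$ and $B$. Give each edge a function $\psi_e\in\Psi$, and define the cost
\[
\CC(f)=\frac1n\sum_e\psi_e(f(e)).
\]
Let $f_n$ be the load of a cheapest routing of the uniform demand. By \cite{BMW}, the cheapest routings are exactly the \emph{Wardrop equilibria} for the delay functions $\psi_e'$: every path in use has minimal weight for the edge weights $\psi_e'(f_n(e))$. Thus the setting covers both centrally planned and selfish traffic. Let $f_n^*$ be the unique cheapest profile with $\HH(f_n^*)\ge1$.

\begin{Theorem}[Congested flows]\label{thm-cong}
Consider the CM under \eqref{deg}.\\
(a) The supremum of $|\CC(f_n)-\CC(f_n^*)|+\av{|f_n-f_n^*|}$ over all choices of $(\psi_e)$ tends to zero in probability.\\
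(b) {\bf Whp}, for every choice of $(\psi_e)$, there are $\lambda>0$ and $\xi>0$ such that, for every half-edge $a$,
\begin{equation}\label{cavity}
\xi(a)=e^{-\lambda\psi_a'(f_n^*(a))}\sum_{b\sim\bar a}\xi(b),\qquad f_n^*(a)=\xi(a)\sum_{b\sim a}\xi(b).
\end{equation}
(c) Let the $\psi_e$ be i.i.d. Among the tree profiles with $\HH_\infty(f)\ge1$, an a.s.\ unique one, $f_\infty$, minimizes $\CC_\infty(f)=\frac12\expec[\sum_{e\ni o}\psi_e(f(e))]$. Moreover, $\CC(f_n)\convp\CC_\infty(f_\infty)$, and the CM marked with $(\psi_e,f_n(e))$ converges locally in probability to $\TT$ marked with $(\psi_e,f_\infty(e))$. In particular, the load distribution converges.
\end{Theorem}

\subsection{The load distribution of first passage percolation}

Now give the edges i.i.d.\ weights distributed as $X>0$, and route along minimal weight paths. Following \cite{BHH1}, let $L_n(v)$ be the number of ordered pairs of distinct vertices whose path contains $v$, and let $G_n(y)=\#\{v:L_n(v)>y\}$. Define $\nu$, $\lambda$ and $\kappa$ by
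\[
\nu=\expec[D^\star-1],\qquad \nu\,\expec[e^{-\lambda X}]=1,\qquad 1/\kappa=\lambda\,\expec[D]\,\expec[Xe^{-\lambda X}].
\]
In a branching process with offspring $D^\star-1$ and i.i.d.\ edge weights, sum $e^{-\lambda\cdot(\text{weight from the root})}$ over generation $r$. This is a martingale in $r$, and we call its limit $W$. Under the assumptions below, $\expec[W]=1$ and $W>0$ a.s.\ \cite{Big}. Let $X_i$ and $W_i$ be copies of $X$ and $W$, independent of each other and of $D$.

\begin{Theorem}[Load distribution]\label{thm-load}
Assume that $D\ge3$, that $\expec[D^{2+\theta}]<\infty$ for some $\theta\in(0,1]$, and that $X$ has a density and a finite mean. Let $f$ be the load of the minimal weight routing of the uniform demand. Then the empirical law of $(X_e,f(e))$ over the edges converges weakly, in probability, to the law of $(X,\kappa e^{-\lambda X}W_1W_2)$. Further, for every $y>0$,
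\[
\frac{G_n(y\,n\log n)}{n}\convp\prob\Big(\kappa\sum_{1\le i\ne j\le D}e^{-\lambda(X_i+X_j)}W_iW_j>y\Big).
\]
\end{Theorem}

\section{Discussion and related literature}\label{sec-disc}

\paragraph{Multicommodity flows on random networks.}
Leighton and Rao \cite{LR} showed that cuts determine the maximal uniform flow up to a factor $O(\log n)$, and that this factor is attained on expanders. Gkantsidis, Mihail and Saberi \cite{GMS} used their result to bound the congestion of power-law graphs. Theorem \ref{thm-cap} replaces such bounds by the exact asymptotics. Limit constants for i.i.d.\ capacities are known on the complete graph \cite{AMS} and the hypercube \cite{MSW}, and a limiting optimal cost exists on the square lattice \cite{A1}. For locally tree-like networks with congestion, the results that we know of rest on the non-rigorous cavity method; see \cite{A2} for a directed model, and \cite{YS}.

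\paragraph{Load distributions.}
The numerical study of loads in scale-free networks begins with \cite{GKK}. The closest rigorous work is by Aldous and Bhamidi \cite{AB}. They proved the product form $e^{-X}W_1W_2$ on the complete graph with exponential weights, predicted its analogue for locally tree-like graphs, and left this open. Theorem \ref{thm-load} proves it for the CM, by a different method. Dereich and Ortgiese \cite{DO} describe a minimal weight path near its endpoint, whereas the load comes from the middle parts of the paths. Loads cannot be expected to be continuous under local convergence in general \cite{EHNP}. In Theorems \ref{thm-cong}(c) and \ref{thm-load} they nevertheless turn out to be local.

\paragraph{Random walks and entropy.}
Random walks on many random graphs mix at time $\log n$ divided by an entropy \cite{LS,BS,BLPS,BCS}. This idea guides our construction, and for constant capacities those theorems could replace Section \ref{sec-ach}, under their degree conditions. Their proofs reveal the graph along with the walk. That is not possible here, as our walk solves an optimization problem on the whole graph. We use instead that sparse graphs are close to forests, an idea taken from the theory of metric embeddings \cite{ALN,MN}. We also borrow routing through a random intermediate vertex \cite{VB}, the variational principle for Markov chains of maximal entropy \cite{Par}, which is \eqref{gibbs}, and the passage to optimization problems on the limiting tree \cite{AS,AnS}.

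\paragraph{Organization of the proofs.}
Section \ref{sec-cap} proves Theorem \ref{thm-cap}(a). Section \ref{sec-cong} proves Theorems \ref{thm-cong} and \ref{thm-cap}(b), and Section \ref{sec-load} proves Theorem \ref{thm-load}. The proofs of Theorems \ref{thm-cap}(a) and \ref{thm-cong}(a,b) are deterministic. They apply to every sequence of graphs with the properties (G1)--(G3) below.

\section{Capacity and entropy: Proof of Theorem \ref{thm-cap}(a)}\label{sec-cap}

\subsection{Overview of the proof}

Write $\vol(A)=\sum_{v\in A}d_v$. We use only the following properties of the graphs.
\begin{itemize}
\item[(G1)] All degrees are at least $3$, and $\sum_v d_v^{1+\theta}\le Cn$.
\item[(G2)] For some fixed $\gamma>0$, every set $A$ with $\vol(A)\le\ell/2$ is joined to its complement by at least $\gamma\vol(A)$ edges.
\item[(G3)] For all fixed $\eps,\beta,\Delta>0$ and all large $n$, every set $A$ of at most $n^{1-\eps}$ vertices, each of degree at most $\Delta$, spans at most $(1+\beta)|A|$ edges.
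\end{itemize}

\begin{Lemma}[Geometry of the CM]\label{lem-geo}
Under \eqref{deg}, properties (G1), (G2) and each instance of (G3) hold {\bf whp}.
\end{Lemma}

\begin{proof}
(G1) is the law of large numbers. (G2) is due to \cite{GMS}, and we recall the count. There are at most $k\binom{\ell}{k}^{1/3}$ sets of volume $k\le\ell/2$, because $\binom ni^3\le\binom{\ell}{k}$ for $i\le k/3$. If such a set violates (G2), then $j\ge(1-\gamma)k$ of its half-edges are matched among themselves. For given half-edges, this has probability
\[
\binom{\ell/2}{j/2}\Big/\binom{\ell}{j}\le\binom{\ell}{j}^{-1/2}\le\binom{\ell}{k}^{-1/2}\binom{\ell}{k-j}^{1/2}.
\]
For small $\gamma$, we have $\binom kj\le\binom{\ell}{k-j}\le(\ell/k)^{k/20}$. So (G2) fails with probability at most $\sum_{k\le\ell/2}k^2(k/\ell)^{k/12}=o(1)$.

For (G3), put $j=\lceil(1+\beta)k\rceil$. The expected number of sets of $k$ vertices of degree at most $\Delta$ that span $j$ or more edges is at most
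\[
\binom nk\frac{(\Delta k)^{2j}}{j!\,(\ell-2j)^j}\le\big(C(k/n)^{\beta}\big)^k .
\]
The sum over $1\le k\le n^{1-\eps}$ tends to zero.
\end{proof}

By passing to subsequences along which these properties hold almost surely, we may work with a deterministic sequence of graphs satisfying (G1)--(G3). All $o(1)$ terms below are uniform in the demands, profiles and capacities. The two key propositions are as follows.

\begin{Proposition}[Routings have entropy]\label{prop-conv}
Fix $B$. Let $f$ be the load of a routing of the uniform demand, with $\av f\le B$. Then $f+1/\log n$ is a profile, and $\HH(f+1/\log n)\ge1-o(1)$.
\end{Proposition}

\begin{Proposition}[Entropy suffices for routing]\label{prop-ach}
Fix $B$. For every profile $f\le B$ with $\HH(f)\ge1$, the uniform demand has a routing with load at most $f+o(1)$ on every edge.
\end{Proposition}

We also need that only the rate of a demand matters. Call $Q$ \emph{$M$-bounded} if its row sum and its column sum at each vertex $v$ are at most $Md_v$.

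\begin{Proposition}[Changing the demand]\label{prop-move}
Fix $M,\delta>0$, and let $Q$ be $M$-bounded.\\
(a) $Q$ has a routing with load at most $C(|Q|+M/\log n)$.\\
(b) Let $U$ be the constant demand with $|U|=|Q|$, and let $\sigma$ be the rate of the part of $Q$ formed by the entries with $Q(s,t)>Md_sn^{\delta-1}$. If one of $Q$ and $U$ has a routing with load $f$, then the other has a routing with load at most $f+C(M\delta+\sigma)+o(1)$.\\
Here $C$ depends only on the constants in (G1) and (G2).
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm-cap}(a) subject to Propositions \ref{prop-conv}--\ref{prop-move}]
The demands in the theorem are $M$-bounded for a fixed $M\ge B$. An entry contributes to $\sigma$ only when $d_t>n^\delta$, so $\sigma=o(1)$ for every $\delta>0$. Hence, at the price of $o(1)$ in the load, we may replace $Q$ by $|Q|$ times the uniform demand, and conversely. Note that $3B^{-1}\log2\le\HH^*(c)\le CB$.

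Suppose that $|Q|\le\HH^*(c)-\eps$, and let $f$ attain the maximum in \eqref{H}. Proposition \ref{prop-ach}, applied to $f/\HH^*(c)$, gives a routing of $Q$ with load at most $(1-\eps/\HH^*(c))c+o(1)$. This is at most $c$ for large $n$.

Suppose that $|Q|\ge\eps$ and that $Q$ has a routing with load at most $c$. Then the uniform demand has a routing with load at most $(1+o(1))c/|Q|$. Proposition \ref{prop-conv} and homogeneity give $\HH^*(c)\ge|Q|-o(1)$.
\end{proof}

\subsection{Routings have entropy: Proof of Proposition \ref{prop-conv}}

Averaging the routing with its reversal does not change $f$, so we assume that it is invariant under reversal. Let $\Gamma$ be a path sampled in proportion to its mass. Its endpoints $s$ and $t$ are independent and uniform. For $a\sim b$, put
\[
x(a,b)=\frac n{\log n}\,\prob(\Gamma\text{ enters a vertex by $a$ and leaves it by }b),\qquad u(a)=\sum_{b\sim a}x(a,b).
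\]
Then $x$ is symmetric. The difference $f(a)-u(a)$ comes from the paths that end at the vertex of $a$, so it lies in $[0,1/\log n]$. At each vertex, $f+1/\log n$ is therefore the sum of $u$ and a vector with entries in $[1/\log n,2/\log n]$. Both are balanced. By superadditivity,
\[
\HH(f+1/\log n)\ge\mathcal E:=\frac1n\sum_{a\sim b}x(a,b)\log\frac{u(a)}{x(a,b)} .
\]
To a path from $s$ with $k$ edges and turns $(a_j,b_j)$, assign the number
\[
q=\frac1{(k+1)(k+2)\,d_s}\prod_j\frac{x(a_j,b_j)}{u(a_j)}.
\]
For each $s$, these numbers sum to at most one. The mean number of edges of $\Gamma$ is $\av f\log n$. Hence
\[
\log n=\Sh(t\mid s)\le\Sh(\Gamma\mid s)\le\expec[-\log q(\Gamma)]\le2\log(B\log n+2)+\expec[\log d_s]+\mathcal E\log n .
\]
Since $\expec[\log d_s]\le C$, we obtain $\mathcal E\ge1-o(1)$. \qed

\subsection{Changing the demand: Proof of Proposition \ref{prop-move}}

Think of a demand as a mass distribution on pairs (source, destination). If we move sources and destinations along paths, then a routing of either the old or the new demand yields a routing of the other. The additional load is that of the moves. We use two kinds of moves.

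First, let $r$ and $r'$ be mass distributions on the vertices, with equal totals and both at most $Md_v$. For every set $A$, we have $|r(A)-r'(A)|\le M\min(\vol(A),\vol(A^c))$. By (G2) and the max-flow min-cut theorem, we can \emph{transport} $r$ to $r'$ with mass at most $M/\gamma$ on each edge.

Second, let $P_0$ be the lazy simple random walk, with stationary law $\pi(v)=d_v/\ell$. By (G2) and Cheeger's inequality, its spectral gap is at least some fixed $\gamma_0>0$. A mass distribution that is at most $Md_v$ remains so after a step of $P_0$, and the step puts mass at most $M$ on each edge.

(a) Transport the sources, and then the destinations, to $n|Q|\pi$. Choose $T=O(\log n)$ such that $P_0^T(s,z)\ge\pi(z)/2$ for all $s,z$. Send each pair through an independent vertex $z$ with law $\pi$, joining each endpoint to $z$ by a $T$-step walk conditioned to end at $z$. Each of the two resulting measures on walks is at most $2n|Q|$ times the law of the stationary walk. Their load is therefore at most $C|Q|$.

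(b) Let $r(s)$ be the row sums of $Q$. Move the destinations by $T=\lceil\delta\gamma_0^{-1}\log n\rceil$ steps of $P_0$, which costs a load of $CM\delta+o(1)$. Let $Q'$ be $Q$ without the entries that contribute to $\sigma$. Then $\sum_tQ'(s,t)^2/\pi(t)\le CM^2d_s^2n^{\delta}$, and $T$ steps contract the $L^2$ distance to equilibrium by a factor $n^{-\delta}$. Therefore
\[
\frac1n\sum_s\big\|Q(s,\cdot)P_0^T-r(s)\pi\big\|_1\le2\sigma+CMn^{-\delta/2}.
\]
For each $s$, move the excess of $Q(s,\cdot)P_0^T$ over $r(s)\pi$ to the vertices where there is a deficit. Together, these moves form an $M$-bounded demand of rate at most $\sigma+o(1)$. By (a), they cost a load of $C\sigma+o(1)$. The demand is now exactly $r(s)\pi(t)$. Transporting its two coordinates independently to the uniform distribution turns it into $U$, and costs $o(1)$. \qed

\subsection{Entropy suffices for routing: Proof of Proposition \ref{prop-ach}}\label{sec-ach}

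Fix $\eta,\eps\in(0,1)$. In this section, constants may depend on $B$ and $\eta$, but not on $f$ or $\eps$. Take optimal turn weights for $f$, and add $\eta/(d_v-1)$ to each turn at each vertex $v$. This gives turn weights $x$ for $g=f+\eta$. Put $m=\av g\in[3\eta,C]$.

Define a Markov chain $(Y_t)$ on the half-edges by
\[
P(a,\bar b)=x(a,b)/g(a)\qquad\text{for }b\sim a .
\]
Thus $Y_t$ is the half-edge by which a non-backtracking walk enters its current vertex $V_t$. Since $x$ is symmetric and $g(b)=g(\bar b)$, the law $g(a)/(mn)$ is stationary, and we start the chain from it. By (G1), $\expec[\log^2d_{V_t}]\le C$. Let $h$ be the entropy rate of the chain. Then $h\le C$, and $mh\ge\HH(f)\ge1$ by superadditivity. We run the chain for
\[
T=\lfloor(1-\eps)h^{-1}\log n\rfloor\le m\log n
\]
steps. Let $I=-\sum_{t=1}^T\log P(Y_{t-1},Y_t)$, so that $\expec[I]=hT$.

\begin{Lemma}[Concentration of information]\label{lem-aep}
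$\operatorname{Var}(I)\le CT$. In particular, $\prob(I>(1-\eps/2)\log n)=o(1)$.
\end{Lemma}

\begin{proof}
Let $y,z\in\mathbb R^d$ with $d\ge3$ and $\sum_a(y_a+z_a)=0$. Then
\[
\frac1{d-1}\sum_{a\ne b}(y_a-z_b)^2=|y|^2+|z|^2+\frac{2(\sum_ay_a)^2+2\,y\cdot z}{d-1}\ge\frac{|y|^2+|z|^2}2 .
\]
Let $u$ be a function on the half-edges. Let $\hat u(v)$ be the mean of the $2d_v$ numbers $u(a)$ and $u(\bar a)$ with $a$ at $v$, and let $v(a)$ be the vertex of $a$. Since $x(a,b)\ge\eta/(d_a-1)$, the inequality above gives
\[
\expec\big[(u(Y_1)-u(Y_0))^2\big]\ge\frac{\eta}{2mn}\sum_a\Big[\big(u(a)-\hat u(v(a))\big)^2+\big(u(a)-\hat u(v(\bar a))\big)^2\Big].
\]
The last sum is at least $\frac12\sum_a(\hat u(v(a))-\hat u(v(\bar a)))^2$. By the spectral gap of $P_0$, this controls $\sum_vd_v(\hat u(v)-\pi(\hat u))^2$. The sum therefore also controls $\sum_a(u(a)-\pi(\hat u))^2$, and we conclude that
\begin{equation}\label{poinc}
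\operatorname{Var}(u(Y_0))\le C\,\expec\big[(u(Y_1)-u(Y_0))^2\big]=2C\,\expec\big[u(Y_0)\,(u-Pu)(Y_0)\big].
\end{equation}
Thus $u\mapsto u-Pu$ has a bounded inverse on the mean zero functions in $L^2$.

The terms $\iota_t=-\log P(Y_{t-1},Y_t)$ lie between $0$ and $\log d_{V_{t-1}}+C$, so they are bounded in $L^2$. Solve $(u-Pu)(a)=\expec[\iota_1\mid Y_0=a]-h$. Then the variables $\iota_t-h+u(Y_t)-u(Y_{t-1})$ are martingale differences that are bounded in $L^2$, and the claim follows.
\end{proof}

The next lemma is the core of the paper. It says that almost all of the information in the walk can be recovered from its two ends.

\begin{Lemma}[The endpoint retains the entropy]\label{lem-key}
$\Sh(V_T\mid Y_0)\ge(1-\eps-o(1))\log n$.
\end{Lemma}

\begin{proof}
Fix $\beta,\Delta>0$, and condition on $Y_0$. At most $n^{1-\eps/2}$ trajectories have $I\le(1-\eps/2)\log n$. Let $S$ be the set of vertices of degree at most $\Delta$ that they visit. Then $|S|\le n^{1-\eps/3}$ for large $n$, so (G3) applies to all subsets of $S$.

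\emph{Choosing parents.} Weight each edge inside $S$ by the conditional expectation of the number of times that the walk crosses it. The total weight is at most $T$. By (G3), any $j$ edges inside $S$ have at least $j/(1+\beta)$ endpoints. By the fractional form of Hall's theorem, each edge can then divide a mass $1/(1+\beta)$ between its endpoints so that no vertex receives more than one. This is a fractional matching between edges and vertices. The bipartite matching polytope is integral, so there is a matching of edges to endpoints that leaves unmatched a weight of at most $\beta T$. When $v$ is matched to an edge, let $p(v)$ be a half-edge of this edge at $v$. The partial map $p$ depends only on $Y_0$.

\emph{Most steps lead away from the parent.} Step $t$ leaves $V_{t-1}$ by $\bar Y_t$ and enters $V_t$ by $Y_t$. Call it
\[
\text{\emph{down} if }Y_t=p(V_t),\qquad\text{\emph{up} if }\bar Y_t=p(V_{t-1}),\qquad\text{\emph{stray} otherwise.}
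\]
A stray step crosses an unmatched edge inside $S$, or has an endpoint outside $S$. We now average over $Y_0$. By Lemma \ref{lem-aep} and stationarity, the expected number of stray steps is at most $T(\beta+2\prob(d_{V_0}>\Delta)+o(1))$.

As the walk does not backtrack, a down step is never followed by an up step. Further, at a vertex of degree $d$ there are at least $d-2$ exits other than the entrance and the parent. So, given the past, a step is up with probability at most $1-\eta'$, where $\eta'=\eta/(2(B+1))$. Writing $q_t$ for the probability that step $t$ is not down, and $q_0=1$, we obtain
\[
q_t\le(1-\eta')q_{t-1}+\prob(\text{step $t$ is stray}).
\]
Summing over $t$ shows that $\bar q=T^{-1}\sum_{t=1}^Tq_t$ is at most $(\beta+2\prob(d_{V_0}>\Delta)+o(1))/\eta'$. Here $\eta'$ does not depend on $\beta$ or $\Delta$, and $\prob(d_{V_0}>\Delta)\le C\Delta^{-\theta}$. So $\bar q$ can be made arbitrarily small.

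\emph{Reading the walk backwards.} The half-edge $Y_t$ determines $V_{t-1}$. By the chain rule,
\[
hT=\Sh(Y_1,\ldots,Y_T\mid Y_0)\le\Sh(V_T\mid Y_0)+\sum_{t=1}^T\Sh(Y_t\mid V_t,Y_0).
\]
If step $t$ is down, then $V_t$ and $Y_0$ determine $Y_t$. Otherwise there are at most $d_{V_t}$ possibilities. An event of probability $q_t$ has entropy at most $2\sqrt{q_t}$, so
\[
\Sh(Y_t\mid V_t,Y_0)\le2\sqrt{q_t}+\expec[\log d_{V_t};\text{ step $t$ is not down}]\le C\sqrt{q_t}.
\]
The sum over $t$ is at most $CT\sqrt{\bar q}$. Let $n\to\infty$, and then $\beta\to0$ and $\Delta\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ach}]
Let $Q(s,t)=n\prob(V_0=s,V_T=t)$. This demand has rate one, and is $M$-bounded with $M=(B+1)/(3\eta)$. Each step of the walk crosses $e$ with probability $2g(e)/(mn)$. So the walk routes $Q$ with load at most $Tg/(m\log n)\le g$.

Put $R(s,t)=n\prob(V_T=t\mid V_0=s)$. By Lemma \ref{lem-key},
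\[
\expec[\log R(V_0,V_T)]=\log n-\Sh(V_T\mid V_0)\le(\eps+o(1))\log n .
\]
The negative part of $\log R(V_0,V_T)$ has mean at most one, because $y\log(1/y)\le1$. By Markov's inequality, $\prob(R(V_0,V_T)>n^{\sqrt\eps})\le\sqrt\eps+o(1)$. Since $Q(s,t)\le Md_sR(s,t)/n$, Proposition \ref{prop-move}(b) applies with $\delta=\sqrt\eps$ and $\sigma\le\sqrt\eps+o(1)$. It gives a routing of the uniform demand with load at most $f+\eta+C\sqrt\eps+o(1)$. Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

\section{Congested flows: Proofs of Theorems \ref{thm-cong} and \ref{thm-cap}(b)}\label{sec-cong}

\subsection{The finite problem}

Let $f$ be a profile with $\av{f^p}\le C$, and let $1/p+1/p'=1$. For a set $A$ of vertices, H\"older's inequality gives
\begin{equation}\label{ui}
\frac1n\sum_{v\in A}\ent(f_v)\le C\Big(\frac1n\sum_{v\in A}d_v\log^{p'}d_v\Big)^{1/p'}.
\end{equation}
By (G1), this is uniformly small when $|A|/n$ is small. Taking $A=\{v:\max f_v>M\}$ yields
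\begin{equation}\label{trunc}
\HH(f\wedge M)\ge\HH(f)-\eps_M,\qquad\text{where }\eps_M\to0\text{ as }M\to\infty .
\end{equation}
Also, convexity and the growth bound give $\psi'(u)\le C(1+u)^{p-1}$ on $\Psi$. So, for any $f\ge0$ with $\av{f^p}\le C$ and any $\delta\le1$,
\begin{equation}\label{cont}
\CC\big((1+\delta)(f+\delta)\big)\le\CC(f)+C\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-cong}(a)]
The constant profile $1$ has entropy at least $3\log2>1$. Hence $\CC(f_n^*)$ and $\av{(f_n^*)^p}$ are bounded. Apply Proposition \ref{prop-ach} to $(f_n^*\wedge M)/(1-\eps_M)$, use \eqref{cont}, and let $M\to\infty$. This gives $\CC(f_n)\le\CC(f_n^*)+o(1)$.

Conversely, by Proposition \ref{prop-conv}, there is a profile $g=(1+o(1))(f_n+1/\log n)$ with $\HH(g)\ge1$. So $\CC(f_n^*)\le\CC(g)\le\CC(f_n)+o(1)$, and the three costs agree up to $o(1)$.

By concavity, $(g+f_n^*)/2$ has entropy at least one, so its cost is at least $\CC(f_n^*)$. Therefore
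\[
\tfrac12\CC(g)+\tfrac12\CC(f_n^*)-\CC\big((g+f_n^*)/2\big)=o(1).
\]
By compactness and strict convexity, $\frac12\psi(u)+\frac12\psi(u')-\psi(\frac{u+u'}2)$ is bounded away from zero for $\psi\in\Psi$, $u,u'\le M$ and $|u-u'|\ge\eps$. Since $g$ and $f_n^*$ are bounded in $L^p$, it follows that $\av{|g-f_n^*|}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cong}(b)]
Put $w(e)=\psi_e'(f_n^*(e))$ and $\lambda=1/\av{wf_n^*}\in(0,\infty)$. By the first order condition, $f_n^*$ minimizes $\av{wf}$ on the convex set $\{\HH\ge1\}$. By homogeneity, $\HH(f)\le\lambda\av{wf}$ for all profiles, with equality at $f_n^*$.

The non-backtracking chain is irreducible, by \eqref{poinc}. The Perron--Frobenius theorem thus gives $\xi>0$ and $\rho>0$ with $e^{-\lambda w(a)}\Sigma(\bar a)=\rho\,\xi(a)$. The right side of \eqref{gibbs} becomes $\lambda\av{wf}+\av f\log\rho-\DD$. The function $\xi\Sigma$ is a profile, and its turn weights $\xi(a)\xi(b)$ have $\DD=0$. Hence $\rho\le1$. For $f_n^*$ and its optimal turn weights, we get $\av{f_n^*}\log\rho=\DD\ge0$. So $\rho=1$ and $\DD=0$, that is, $x(a,b)=f_n^*(a)\xi(b)/\Sigma(a)$. Since $x$ is symmetric, $f_n^*/(\xi\Sigma)$ takes a single value at each vertex. As the graph is connected, it is constant, and rescaling $\xi$ gives \eqref{cavity}.
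\end{proof}

\subsection{Passing to the tree}

Let the marks be i.i.d. Passing to subsequences again, we may assume that our deterministic marked graphs converge locally to $\TT$.

\begin{Lemma}[Profiles and tree profiles]\label{lem-tree}
(a) Let $g_n$ be profiles with $\av{g_n^p}\le C$. Every subsequence has a further subsequence along which the graphs, with the additional marks $g_n$, converge locally to some $(\TT,\tilde f)$. Then $f=\expec[\tilde f\mid\TT]$ is a tree profile, and $\HH_\infty(f)\ge\limsup\HH(g_n)$ along this subsequence.\\
(b) Let $f\le M$ be a tree profile, and let $\eps>0$. There is a continuous function $\varphi$ of a bounded neighborhood of an edge, with values in $[0,M]$ and $\expec\sum_{e\ni o}|\varphi(e)-f(e)|\le\eps$, and there are profiles $g_n\le\varphi+\eps$ with $\liminf\HH(g_n)\ge\HH_\infty(f)-\eps$. If the marks are capacities and $f\le c$, then we can take $\varphi\le c$.
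\end{Lemma}

\begin{proof}
(a) The marks $g_n$ are tight, which gives the subsequence. By \eqref{ui} and upper semicontinuity, $\tilde f_o$ is balanced and $\expec[\ent(\tilde f_o)]\ge\limsup\HH(g_n)$.

Define $f(a)$ as the conditional expectation of $\tilde f(a)$ given the marked tree rooted at $a$, in the local limit seen from a uniform half-edge. That limit is invariant under $a\mapsto\bar a$, so $f(a)=f(\bar a)$. It arises from the limit seen from a uniform vertex by biasing with the root degree, and then picking a uniform half-edge at the root. The bias depends only on $\TT$. Hence, with the half-edges at $o$ listed in random order, $f_o=\expec[\tilde f_o\mid\TT]$. The balanced vectors form a closed convex cone, and Jensen's inequality completes the proof.

(b) Choose continuous functions $\varphi_r$ of bounded neighborhoods of an unoriented edge, with values in $[0,M]$, that converge to $f$ in $L^1$. If $f\le c$, replace them by $\varphi_r\wedge c$. Fix $\eta=\eps/2$ and an integer $k\ge(M+\eta)/\eta$. On the finite graph, put $u=\varphi_r+\eta$, and let $A$ be the set of vertices at which $u$ is not balanced.

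Since $D\ge3$, the vector $(f+\eta)_o$ is in the interior of the cone of balanced vectors, where $\ent$ is continuous. So, as $n\to\infty$ and then $r\to\infty$, we have $|A|/n\to0$, and $\ent(u_v)$ at a uniform vertex converges in law to $\ent((f+\eta)_o)\ge\ent(f_o)$. By (G1), the fraction of vertices within distance $k$ of $A$ also tends to zero.

It remains to repair $u$. Let $\chi(e)=\min(1,\operatorname{dist}(e,A)/k)$, using the graph distance from the nearer endpoint, and put $g_n=\chi u+\eta$. At a vertex $v$, the values of $\chi$ exceed their minimum $\chi_v^-$ by at most $1/k$, and $\chi_v^-=0$ on $A$. So $(g_n)_v$ is the sum of the balanced vector $\chi^-_vu_v$ and a vector with entries in $[\eta,2\eta]$. Thus $g_n$ is a profile, $g_n\le\varphi_r+\eps$, and $\ent((g_n)_v)\ge\ent(u_v)$ whenever $\operatorname{dist}(v,A)>k$. By Fatou's lemma, $\varphi=\varphi_r$ works for large $r$.
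\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cap}(b)]
The upper bound is Lemma \ref{lem-tree}(a), applied to the maximizers in \eqref{H}. The lower bound is Lemma \ref{lem-tree}(b), since $g_n\le c+\eps\le(1+B\eps)c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cong}(c)]
Let $\CC^*$ be the infimum of the problem on the tree. By monotone convergence, truncating a tree profile at a high level loses little entropy. Lemma \ref{lem-tree}(b) and \eqref{cont} then give $\limsup\CC(f_n^*)\le\CC^*$.

Apply Lemma \ref{lem-tree}(a) to $f_n^*$. The resulting tree profile has $\HH_\infty(f)\ge1$. By the inequalities of Jensen and Fatou,
\[
\CC^*\le\CC_\infty(f)\le\CC_\infty(\tilde f)\le\liminf\CC(f_n^*)\le\CC^* .
\]
So $f$ is a minimizer. By strict convexity, the minimizer is unique and $\tilde f=f$ a.s. All subsequential limits therefore coincide. By part (a), we may replace $f_n^*$ by $f_n$.
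\end{proof}

\section{The load distribution: Proof of Theorem \ref{thm-load}}\label{sec-load}

The cost is now linear, so it no longer prevents the traffic from gathering on a few edges. We first exclude this by counting paths. We then show that minimal weight routing has no entropy to spare, which determines its load.

We condition on the degrees. Almost surely, $\sum_vd_v^{2+\theta}\le Cn$, and $\nu_n=\ell^{-1}\sum_vd_v(d_v-1)$ equals $\nu+o(1/\log n)$, by the Marcinkiewicz--Zygmund law. We use the following consequence of \cite[Theorems 1.2 and 1.3]{BHH3}. For two uniform vertices, the minimal weight minus $\lambda^{-1}\log n$ is tight, and the number of edges $H_n$ of the minimal weight path satisfies
\begin{equation}\label{hop}
\frac{H_n}{\log n}\convp\frac1{\lambda\nu\expec[Xe^{-\lambda X}]}=\frac{\kappa\expec[D]}{\nu}.
\end{equation}

\subsection{The load does not concentrate}

Call a self-avoiding path \emph{short} if its weight is at most $T=\lambda^{-1}\log n+K$ and it has at most $k_0=C_0\log n$ edges. Here $C_0$ is a large constant that does not depend on $K$. Let $f^K$ be the part of $f$ that comes from short paths, and let $\rho_K$ be the fraction of pairs whose minimal weight path is not short.

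\begin{Lemma}[Uniform integrability of the load]\label{lem-ui}
(a) As $n\to\infty$ and then $K\to\infty$, both $\rho_K$ and $\av{f-f^K}$ tend to zero in probability. Further, $\av f\convp\kappa\expec[D]/\nu$.\\
(b) For fixed $K$ and a uniform half-edge $a$, the variables $f^K(a)\log d_a$ are uniformly integrable.
\end{Lemma}

\begin{proof}
Any $k=O(\log n)$ disjoint pairs of half-edges are all edges with probability at most $2\ell^{-k}$. This remains true given $O(\log n)$ other edges. Hence the expected number of self-avoiding $k$-edge paths from $v$ is at most $Cd_v\nu^k$, and such bounds multiply for edge-disjoint paths. Let $S_k$ be a sum of $k$ copies of $X$. Tilting by $e^{-\lambda X}$ turns $\sum_k\nu^k\prob(S_k\in\cdot)$ into a renewal measure, which gives bounded mass to unit intervals. So
\begin{equation}\label{renew}
\sum_{k\ge0}\nu^k\prob(S_k\le y)\le Ce^{\lambda y}\qquad\text{for all real }y .
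\end{equation}

(a) Since $X>0$, there is $\alpha>0$ with $\prob(S_k\le\alpha k)\le(e^2\nu)^{-k}$ for all $k$. Take $k=\lceil\log n\rceil$. Then {\bf whp} no $k$-edge path has weight at most $\alpha k$, so that every path of weight $w$ has at most $k+w/\alpha$ edges. This fixes $C_0$, and tightness gives the claim for $\rho_K$.

By (G2), the graph diameter is $O(\log n)$. So the minimal weight between two given vertices is at most a sum of $O(\log n)$ independent copies of $X$. Thus $H_n/\log n$ is uniformly integrable on an event that holds {\bf whp}. As $\av f$ is the average of $H_n/\log n$ over all pairs, the other two claims follow from this and \eqref{hop}.

(b) For a path $\omega=(v_0,\ldots,v_k)$, let $w_{ij}$ be the weight of its part between $v_i$ and $v_j$, and put
\[
Z(\omega,j)=\sum_{i=0}^kd_{v_i}e^{-\lambda w_{ij}}\ \ge d_{v_j}.
\]
We have $Z^\theta\le\sum_id_{v_i}^\theta e^{-\theta\lambda w_{ij}}$, and the factor $d_{v_i}^\theta$ changes the count of paths only by a constant. Summing over $|i-j|=l$, and applying \eqref{renew} to the other edges, we get
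\begin{equation}\label{first}
\expec\sum_{\omega\text{ short}}\sum_jZ(\omega,j)^\theta\le Cnk_0e^{\lambda T}\sum_{l\ge0}\big(\nu\expec[e^{-(1+\theta)\lambda X}]\big)^l\le C_Kn^2\log n .
\end{equation}

Let $N(v)$ be the number of oriented short minimal weight paths that contain $v$, so that $\sum_{a\text{ at }v}f^K(a)\le N(v)/(n\log n)$. Write $N=N'+N''$, where $N'(v)$ counts the paths with $Z\le A$ at $v$. By \eqref{first}, for large $A$,
\begin{equation}\label{tail}
\frac1n\sum_v\expec\Big[\frac{N''(v)}{n\log n}\Big]\log d_v\le C_KA^{-\theta}\log A .
\end{equation}

For $N'$ we bound a second moment. Let $\omega$ be a short minimal weight path, and consider any other one through $v_j$. Follow each of its two halves from $v_j$ to its last vertex on $\omega$, say $v_i$ and $v_{i'}$. By minimality, these pieces have weights $w_{ij}$ and $w_{i'j}$. What remains are two possibly empty paths from $v_i$ and $v_{i'}$, which are edge-disjoint from each other and from $\omega$. Together they have at most $k_0$ edges, and weight at most $T-w_{ij}-w_{i'j}$. So $N(v_j)$ is at most the number of such pairs of paths. That number is defined for every short $\omega$. Given only the presence and the weights of $\omega$, its mean is at most
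\[
C\sum_{i,i'}d_{v_i}d_{v_{i'}}\sum_{k\le k_0}(k+1)\nu^k\prob(S_k\le T-w_{ij}-w_{i'j})\le C_K\,Z(\omega,j)^2\,n\log n .
\]
Summing over the short $\omega$ and the $j$ with $Z(\omega,j)\le A$, and using \eqref{first} with $Z\ge1$, gives $\sum_v\expec[N'(v)^2]\le C_KA^2n^3\log^2n$. Also, $N'(v)=0$ unless $d_v\le A$. So, at a uniform vertex, $N'(v)\log d_v/(n\log n)$ is bounded in $L^2$. Together with \eqref{tail}, this proves (b).
\end{proof}

\subsection{Identification of the load}

Define $\xi_1(a)=e^{-\lambda X_a}$ and $\xi_{r+1}(a)=e^{-\lambda X_a}\sum_{b\sim\bar a}\xi_r(b)$. On $\TT$, $\xi_r(a)$ converges a.s.\ to $\xi_\infty(a)=e^{-\lambda X_a}W_a$, where $W_a\in(0,\infty)$ is the martingale limit of the subtree beyond $a$. On the graph, fix $r$ and $\eta\in(0,1)$, and put
\[
\xi=(\xi_r\vee\eta)\wedge\eta^{-1},\qquad \Sigma(a)=\sum_{b\sim a}\xi(b),\qquad z(a)=\log\frac{e^{-\lambda X_a}\Sigma(\bar a)}{\xi(a)} .
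\]

\emph{Step 1: the relative entropy is small.} Keep the short paths, and reroute the other pairs by Proposition \ref{prop-move}(a). Proposition \ref{prop-conv} then gives a profile $g$ with
\[
f^K\le g\le f^K+C\rho_K+o(1),\qquad\HH(g)\ge1-o(1).
\]
Short paths have weight at most $T$, and $\av X\le C$ {\bf whp}. So $\lambda\av{gX}\le1+C\rho_K+o(1)$ {\bf whp}. Let $x$ be optimal turn weights for $g$. By \eqref{gibbs},
\begin{equation}\label{small}
\DD=\av{g(\lambda X+z)}-\HH(g)\le C\rho_K+o(1)+\av{gz^+}.
\end{equation}
To control the last term, note that
\[
e^{z(a)}\le d_{\bar a}\,\eta^{-2}\qquad\text{and}\qquad e^{z(a)}\le d_{\bar a}+\xi_{r+1}(a)/\xi_r(a).
\]
The second bound is clear when $\xi(a)=1/\eta$. Otherwise it follows from $\xi(a)\ge\xi_r(a)\vee\eta$ and $\xi(b)\le\xi_r(b)+\eta$. Hence, for any $\delta>0$,
\[
z^+(a)\le\delta+2\log d_{\bar a}\cdot\mathbf 1\{z(a)>\delta\}+2\log(1/\eta)\cdot\mathbf 1\{\xi_{r+1}(a)>2\xi_r(a)\}.
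\]
Let $n\to\infty$ and then $r\to\infty$. By local convergence, the fraction of half-edges with $\xi_{r+1}>2\xi_r$ tends to zero. The fraction with $|z|>\delta$ is asymptotically at most the probability that $\xi_\infty\notin(\eta,1/\eta)$ at $a$ or at some $b\sim\bar a$, and this vanishes as $\eta\to0$. By Lemma \ref{lem-ui}(b), for fixed $K$, we get $\av{gz^+}\to0$ in probability as $n\to\infty$, $r\to\infty$ and $\eta\to0$, in this order.

By a diagonal argument, we may now let $K$, $\eta$ and $r$ depend on $n$ in such a way that the following hold in probability:
\begin{itemize}
\item $\DD\to0$ and $\av{|g-f|}\to0$;
\item $z\to0$ at a uniform half-edge;
\item the graph marked with $(X,\xi)$ converges locally to $\TT$ marked with $(X,\xi_\infty)$.
\end{itemize}

\emph{Step 2: the load is proportional to $\xi\Sigma$.} Put $u(a)=g(a)/(\xi(a)\Sigma(a))$, which is tight at a uniform half-edge. By the Pinsker and Cauchy--Schwarz inequalities,
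\[
\frac1n\sum_{a\sim b}\big|x(a,b)-u(a)\xi(a)\xi(b)\big|\le\sqrt{2\av g\DD}\convp0 .
\]
Since $x$ is symmetric and $\xi_\infty>0$, the values of $u$ at a uniform vertex differ by $o_{\prob}(1)$. By (G1), the same holds at the vertex of a uniform half-edge. Moreover, $u(a)/u(\bar a)=e^{z(a)-z(\bar a)}$. So, writing $u(v)$ for the value at the first half-edge of $v$, we have $u(v)-u(v')\convp0$ for a uniform edge $vv'$.

Let $\kappa_n$ be a median of $u(v)$ under the weights $d_v/\ell$. Apply (G2) to the sets $\{u>y\}$ for $y\in[\kappa_n,\kappa_n+1]$, and to $\{u<y\}$ for $y\in[\kappa_n-1,\kappa_n]$. Integrating over $y$ gives
\[
\gamma\sum_vd_v\big(|u(v)-\kappa_n|\wedge1\big)\le\sum_{vv'}\big(|u(v)-u(v')|\wedge2\big)=o_{\prob}(n).
\]
Thus $\kappa_n$ is tight, and $f(a)-\kappa_n\xi(a)\Sigma(a)\convp0$ at a uniform half-edge.

\emph{Step 3: the constant.} The empirical law of $(X_a,\xi(a)\Sigma(a))$ converges to that of $(X,e^{-\lambda X}W_1W_2)$, and the second coordinate has mean $1/\nu$. By Lemma \ref{lem-ui}, large values of $f$ contribute negligibly to $\av f$. Hence $\av f-\kappa_n\expec[D]/\nu\convp0$, and Lemma \ref{lem-ui}(a) gives $\kappa_n\convp\kappa$. This proves the claim for edges. The claim for vertices follows from
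\[
L_n(v)=n\log n\sum_{a\text{ at }v}f(a)+n-1,\qquad\sum_{a\text{ at }v}\xi(a)\Sigma(a)=\sum_{a\sim b\text{ at }v}\xi(a)\xi(b),
\]
because the limit law has no atoms when $X$ has a density. \qed

\section{Conclusion}\label{sec-conc}

We close with the cases that our results leave open.

\noindent(a) {\bf Small degrees:} Vertices of degree two form chains with length of order $\log n$. The cuts around these chains impose constraints of the same order as the entropy, so Theorem \ref{thm-cap} needs modification. We expect it to hold in the giant component if a vanishing fraction of the demand may be dropped.

\noindent(b) {\bf Heavier tails:} Theorem \ref{thm-load} does not cover $\tau\le3$, where minimal weight paths gather on the hubs. None of our theorems covers the infinite mean degrees of \cite{BHH1}, for which the limit in \eqref{unit} is infinite.

\noindent(c) {\bf Concentrated demands:} In Theorem \ref{thm-cap}, the demand is spread over many pairs. It would be interesting to know whether entropy still guarantees a routing when each vertex has a single destination, chosen by an adversary.

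\end{document}
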